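\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Global solutions of Yang-Mills-Higgs-Dirac]{Global regularity of the Yang-Mills-Higgs-Dirac system on curved spacetimes in dimension three, and in dimension four with one symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q41; 35L70; 58J45}

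\begin{document}

\begin{abstract}
Chru\'sciel and Shatah proved that Yang-Mills fields stay smooth on every globally hyperbolic spacetime of dimension four. When a Dirac field is added the energy loses its sign, and in more than one space dimension global regularity for arbitrary data has been known only for the Maxwell-Dirac and Dirac-Klein-Gordon systems on flat $\R^{1+2}$. We prove it for the full Yang-Mills-Higgs-Dirac system, with any compact gauge group and any Yukawa coupling, on every globally hyperbolic spin manifold of dimension three. In dimension four we prove it for all data invariant under one nowhere vanishing spatial Killing field. This includes the classical Standard Model. In axial symmetry, first singularities are confined to the axis. The main step is a gauge invariant bilinear estimate, proved in physical space, whose time of validity decreases only logarithmically with the energy.
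\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yang-Mills-Higgs-Dirac system (YMHD) couples a gauge field to scalar and spinor matter. We pose it on a smooth, globally hyperbolic spin manifold $(M,g)$ of dimension $d\ge3$. By \cite{BS} one can write
$$
  M=\R\times\Sigma,\qquad g=-\beta^2dt^2+g_t,
$$
where each level set of $t$ is a Cauchy hypersurface, with future unit normal $e_0=\beta^{-1}\partial_t$.

Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$, and fix a principal $G$-bundle over $\Sigma$, pulled back to $M$. Let $W$ be an orthogonal and $V$ a unitary representation of $G$, both of finite dimension. The unknowns are a connection $A$ with curvature $F$, a Higgs field $\phi$ with values in $W$, and a Dirac field $\psi$ with values in $\mathbb S\otimes V$, where $\mathbb S$ is the spinor bundle. The interaction is specified by an invariant polynomial $\cV\ge0$ on $W$, of any degree, and by an equivariant affine map $Y$ from $W$ to the Hermitian endomorphisms of $V$. The constant part of $Y$ is the mass matrix, and its linear part $Y'$ is the Yukawa coupling.

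Clifford multiplication satisfies $\gamma(X)^2=-g(X,X)$. It is symmetric for the parallel, indefinite Hermitian form $(\cdot,\cdot)$ on $\mathbb S\otimes V$, and $(\gamma(X)\cdot,\cdot)$ is positive definite when $X$ is future timelike. With $D$ the covariant derivative, YMHD is the system
\begin{equation}\label{YMHD}
\left\{
\begin{aligned}
  i\gamma^\mu D_\mu\psi&=Y(\phi)\psi,\\
  \langle D^\mu D_\mu\phi-\nabla\cV(\phi),w\rangle&=(Y'(w)\psi,\psi)&&(w\in W),\\
  \langle D^\mu F_{\mu\nu},a\rangle&=\langle a\phi,D_\nu\phi\rangle-(i\gamma_\nu a\psi,\psi)&&(a\in\mathfrak g).
\end{aligned}
\right.
\end{equation}
It contains Maxwell-Dirac (MD) and Dirac-Klein-Gordon (DKG). It also contains the classical Standard Model. There $d=4$, $V=V_L\oplus V_R$, $Y$ exchanges the two summands, and $\psi$ takes values in $(\mathbb S^+\otimes V_L)\oplus(\mathbb S^-\otimes V_R)$, a condition which the Dirac equation preserves.

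We ask whether smooth data of any size give rise to a smooth solution on all of $M$. For $\psi=0$ much is known. Ginibre and Velo \cite{GV} settled the case of $\R^{1+2}$, Eardley and Moncrief \cite{EM} that of $\R^{1+3}$, and Chru\'sciel and Shatah \cite{CS} treated Yang-Mills fields on arbitrary globally hyperbolic spacetimes of dimension four; see also \cite{KR2}. All these proofs start from the positivity of the energy.

A Dirac field destroys this positivity, and leaves the charge $\int\abs{\psi}^2$ as the only conserved quantity with a sign. In dimension four, global solutions are known for small data, on Minkowski space \cite{CBC} and on certain curved backgrounds \cite{GM}, and for some special families of large data \cite{CH}. For the local theory of Yang-Mills-Dirac see \cite{Pecher}. Arbitrary data were treated by Chadam \cite{Chadam} on $\R^{1+1}$, and on $\R^{1+2}$ by Gr\"unrock and Pecher \cite{GP} for DKG and by D'Ancona and Selberg \cite{DS} for MD. On static compact surfaces, Cacciafesta and Mundula \cite{CM} recently handled a model in which the scalar field solves an elliptic equation. To our knowledge, in more than one space dimension no result covers arbitrary data for \eqref{YMHD} with $\psi\ne0$ when the spacetime is curved or the gauge group is non-abelian.

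Here we prove global regularity for $d=3$, with no restriction on the spacetime or on the data. The same proof works in dimension $d$ for data invariant under $d-3$ commuting, pointwise independent, spatial Killing fields. In the physical dimension one symmetry is therefore enough. The precise statement is Theorem \ref{Global}. Unlike \cite{GP,DS}, which reach the charge class, we consider only smooth solutions.

The papers \cite{GP,DS} rely on a scheme of Colliander, Holmer and Tzirakis \cite{CHT}, which bounds from below the time that a norm of the field needs in order to double. In \cite{DS} that time is $1/\log N$ when the norm has size $N$, and this suffices because $\sum1/j=\infty$. We use the same summation. The doubling time, however, has to be obtained differently, for two reasons:
\begin{enumerate}
\item In \cite{GP,DS} the field strength is measured in $H^{-1/2}$, a norm preserved by the free wave flow. For Yang-Mills only the energy is available. At energy $N$ the connection is perturbative for a time of order $N^{-1/2}$, far shorter than $1/\log N$.
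\item The null form estimates used there are proved with the space-time Fourier transform, which is not at our disposal on a curved, time-dependent background.
\end{enumerate}

Our substitute is an estimate for $\int\abs{g(k,J)}$, where $J$ is the Dirac current and $k$ is any causal vector field with integrable divergence. Every null form that we need is dominated pointwise by an expression of this type. To prove the estimate, we represent $\psi(y)$ as an integral over the past cone of $y$ and cut the cone into hyperboloidal shells. On each shell we use the flux of one current with the vertex $y$ fixed, and the flux of the other with the point of integration fixed. Parallel transport to the vertex is too rough for this purpose, so we replace it by a transport which is covariantly harmonic on suitable boosted balls. The resulting errors are linear in the curvature, hence no smallness is required.

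Several ingredients have antecedents. The null structure of DKG and MD was found by D'Ancona, Foschi and Selberg \cite{DFS1,DFS2}. Our kernel is the leading term of Hadamard's parametrix \cite{Friedlander}, and the radial gauge at the vertex of a cone is used as in \cite{EM,CS}. Proofs of bilinear estimates in physical space or through energy flux appear in \cite{KRT,KR1}. Integration with respect to the vertex was exploited by Pallard \cite{Pallard} for the Vlasov-Maxwell system.

\emph{Notation.} Greek indices refer to an orthonormal frame $e_0,\dots,e_{d-1}$, and $\abs{\cdot}$ is the Euclidean norm of the components of a tensor. The word \emph{causal} means future causal or zero. For causal vectors $k,\ell$ we put
$$
  k\cdot\ell=-g(k,\ell)\ge0,\qquad k^0=k\cdot e_0 .
$$
A spinor $\chi$ defines a causal vector $J[\chi]$, and each causal $k$ defines a seminorm, by
$$
  k\cdot J[\chi]=(\gamma(k)\chi,\chi)=\abs{\chi}_k^2 .
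$$
We write $\abs{\chi}=\abs{\chi}_{e_0}$. Then $\abs{\chi}_k^2\le2k^0\abs{\chi}^2$, and
\begin{equation}\label{Colour}
  \abs{a\chi}_k\le\abs a\abs{\chi}_k\qquad\text{for $a\in\End V$}.
\end{equation}
The last inequality fails for operators acting on $\mathbb S$, so these must be tracked separately. The causal and chronological pasts of $q$ are $J^-(q)$ and $I^-(q)$. The symbols $\lesssim$, $\sim$ and $O(\cdot)$ have their usual meaning.

\section{Main results}\label{Main}

\subsection{The initial value problem}

The data at $t=0$ consist of the spatial part of $A$, the electric field $F(e_0,\cdot)$, and $\phi$, $D_0\phi$, $\psi$. They must satisfy the Gauss law, which is the component $\nu=0$ of the last equation in \eqref{YMHD}. Nothing is assumed at spatial infinity. We impose the following hypothesis, which is empty when $d=3$.
\begin{itemize}
\item[(S)] The group $\R^{d-3}$ acts on $\Sigma$ and, by automorphisms, on the principal bundle. The action preserves $\beta$, the metrics $g_t$ and the data.
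\end{itemize}
On spinors we use the canonical lift of the action. Let $Z_1,\dots,Z_{d-3}$ be the generators, and let $\cA\subset M$ be the set where they are linearly dependent. We call $\cA$ the \emph{axis}. For $d=3$ it is empty.

Near a point $p\notin\cA$, shift $t$ so that $t(p)=0$, and choose coordinates $(x,z)$ centered at $p$, with $x=(t,x')$, $x'\in\R^2$ and $Z_i=\partial_{z^i}$. Choose an invariant frame and an invariant, time-independent trivialization of the principal bundle. Invariant fields are then functions of $x$ alone. After rescaling $x'$, causal curves near $p$ satisfy $\abs{dx'/dt}<1$. For a small $\rho>0$, depending only on the background, we set
$$
  \Sigma_t=\{t\}\times\{\abs{x'}\le3\rho-t\},\qquad
  \cD(t_0,t_1)=\bigcup_{t_0\le t\le t_1}\Sigma_t\qquad(-\rho\le t_0<t_1\le\rho).
$$
The lateral boundary of $\cD(t_0,t_1)$ is spacelike. Integrals are always taken in the variables $x$ only.

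We work in the temporal gauge $A(\partial_t)=0$. If $F$ and $D\phi$ are added to the unknowns, the evolution equations form a semilinear symmetric hyperbolic system for $(A,\phi,F,D\phi,\psi)$, with polynomial nonlinearity and with speeds at most that of light. The Gauss law and the relations defining the spatial parts of $F$ and $D\phi$ are propagated, since their defects solve homogeneous ordinary differential equations in $t$. We use three standard facts about such systems (see \cite[Chapter 2]{Majda} and \cite{Bar}). Smooth data have a smooth solution near the initial surface. The value at $q$ is determined by the data in $J^-(q)$. On $\cD(t_0,\rho)$, a smooth invariant solution can be continued as long as it remains bounded.

\subsection{Growth estimate}

Consider a smooth invariant solution on $\cD(t_0,t_1)$. By a \emph{current} we mean a smooth invariant causal vector field $k$, and we put
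$$
  [k]_t=\int_{\Sigma_{t_0}}k^0+\int_{\cD(t_0,t)}\abs{\dv k}.
$$
By the divergence theorem, the flux of $k$ through each of the three parts of the boundary of $\cD(t_0,t)$ is $O([k]_t)$. In particular $\int_{\Sigma_t}k^0\lesssim[k]_t$.

Let
$$
  \Theta_{\mu\nu}=\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle+\langle D_\mu\phi,D_\nu\phi\rangle
  -g_{\mu\nu}\Bigl(\tfrac14\langle F_{\alpha\kappa},F^{\alpha\kappa}\rangle+\tfrac12\langle D_\alpha\phi,D^\alpha\phi\rangle+\cV\Bigr)
$$
be the stress tensor of the bosons, and let $m^2=1+\abs{\phi}^2+\sum_i\abs{A(Z_i)}^2$. We use three currents $J$, $\cE$, $\cH$, defined by
$$
  J=J[\psi],\qquad \cE\cdot k=\Theta(e_0,k)+m^2k^0,\qquad \cH=\sum_\nu J[D_\nu\psi]+\abs{\psi}^2e_0 .
$$
Thus $\cE^0\sim\abs F^2+\abs{D\phi}^2+\cV+m^2$ and $\cH^0=\abs{D\psi}^2+\abs\psi^2$. As $\dv J=0$, the number $[J]_t$ is the charge of the data on $\Sigma_{t_0}$. Unless otherwise stated, constants depend only on this charge, on the background near $p$ and on the coefficients of \eqref{YMHD}. The size of the solution is measured by
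$$
  N(t)=2+[\cE]_t+[\cH]_t^{1/2},
$$
a continuous, nondecreasing function. Our key estimate is the following.

\begin{theorem}\label{Bilinear}
There are constants $T_0,N_0>0$ with the following property. Let $N=N(t_1)\ge N_0$ and $\lambda=\log N$, and assume $1/N\le T\le T_0$ and $t_1-t_0\ge T^{1/2}$. Then every current $k$ on $\cD(t_0,t_1)$ satisfies
\begin{equation}\label{BilinearEst}
  \int_{\cD(t_1-T,t_1)}k\cdot J\lesssim[k]_{t_1}\,N\Bigl(T\lambda^2+\frac1{T\lambda}\Bigr).
\end{equation}
\end{theorem}

It gives a lower bound for the doubling time.

\begin{theorem}\label{Growth}
There are constants $\delta,N_1>0$ such that if $N=N(t_1)\ge N_1$, $T=\delta/\log N$ and $t_1-t_0\ge T^{1/2}$, then $N(t_1-T)\ge N/2$.
\end{theorem}

From this we get existence on a domain which does not depend on the data.

\begin{theorem}\label{Uniform}
Let $-\rho\le t_0<\rho$. For all smooth invariant data on $\Sigma_{t_0}$ satisfying the Gauss law, \eqref{YMHD} has a smooth invariant solution on $\cD(t_0,\rho)$.
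\end{theorem}

\subsection{Global regularity}

A \emph{development} of the data is a relatively open set $\cU\subset\{t\ge0\}$ which contains $\{t=0\}$, contains $J^-(q)\cap\{t\ge0\}$ for each $q\in\cU$, and carries a smooth solution with those data. By uniqueness there is a largest development $\cU$, and under (S) both $\cU$ and the solution are invariant. A point $p\notin\cU$ with $t(p)>0$ is a \emph{first singularity} if all other points of $J^-(p)\cap\{t\ge0\}$ belong to $\cU$.

\begin{theorem}\label{Global}
Consider smooth data for YMHD satisfying the Gauss law and \emph{(S)}. Then every first singularity lies on the axis $\cA$. If $\cA$ is empty, there is a smooth solution on all of $M$, unique up to gauge transformations. In particular, global regularity holds
\begin{enumerate}
\item for all smooth data, when $d=3$;
\item for all smooth invariant data, when $d=4$ and $Z_1$ vanishes nowhere.
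\end{enumerate}
\end{theorem}

Case (2) includes the Kasner and $T^3$ Gowdy spacetimes, the Schwarzschild interior, and de Sitter space with the Hopf field. The first assertion applies, for instance, to axisymmetric data on Minkowski space. We do not decide whether singularities can form on the axis.

Section \ref{LocalToGlobal} derives Theorems \ref{Uniform} and \ref{Global} from Theorem \ref{Growth}. Section \ref{Prelim} collects algebraic and geometric facts, and in section \ref{GrowthProof} we deduce Theorem \ref{Growth} from Theorem \ref{Bilinear}. The latter is proved in sections \ref{PartI} and \ref{PartII}, apart from an elliptic lemma left to section \ref{LemmaProof}.

\section{From local to global solutions}\label{LocalToGlobal}

In this section we assume Theorem \ref{Growth}. To prove Theorem \ref{Uniform}, suppose that the solution is smooth for $t_0\le t<t_*$, where $t_*\le\rho$. We must show that $(A,\phi,F,D\phi,\psi)$ is bounded.

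\subsection{The bound for $N$}

If $N$ is unbounded, then for all large $j$ there is $\tau_j<t_*$ with $N(\tau_j)=3^j$, and $\tau_j\to t_*$. For large $j$, Theorem \ref{Growth} applies at $\tau_j$ and gives
$$
  \tau_j-\tau_{j-1}\ge\frac{\delta}{j\log3}.
$$
As in \cite{DS}, the sum diverges, a contradiction. So $N$ is bounded.

\subsection{Higher derivatives}

In this subsection constants may depend on the solution, and $\norm\cdot_q$ is the norm of $L^q(\Sigma_t)$. Put $u=(F,D\phi)$. By Kato's inequality, the Sobolev inequalities on the discs $\Sigma_t$ hold with covariant derivatives, uniformly in $t$:
$$
  \norm w_4^2\lesssim\norm w_2(\norm w_2+\norm{Dw}_2),\qquad \norm w_\infty\lesssim\norm w_4+\norm{Dw}_4 .
$$
We know that $\norm u_2$ and $\norm{D\psi}_2$ are bounded, and so are $\norm\phi_q$ and $\norm\psi_q$ for every $q<\infty$. Set $\Xi=2+\norm{Du}_2^2+\norm{D^2\psi}_2$. Then
$$
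  \norm u_4^2+\norm{D\psi}_4+\norm\psi_\infty\lesssim\Xi^{1/2},\qquad \norm\phi_\infty\lesssim(\log\Xi)^{1/2}.
$$
The second bound is the inequality $\norm f_\infty\lesssim(1+\norm f_{H^1})\log^{1/2}(2+\norm f_{W^{1,4}})$ of \cite{BW}, applied to $f=\abs\phi$.

The field $u$ solves a gauge covariant symmetric hyperbolic system whose source consists of terms of the types $u$, $\phi u$, $\nabla\cV(\phi)$ and $\psi\psi$, with smooth coefficients. We differentiate this system once and the Dirac equation twice. Each commutator contributes a factor $F$ or a smooth coefficient. The flux through the lateral boundary has the good sign, and the Hermitian term $Y(\phi)$ drops out of the $L^2$ identity for spinors. Hence
\begin{align*}
  \frac d{dt}\norm{Du}_2&\lesssim1+(1+\norm\phi_\infty)\norm{Du}_2+\norm u_4^2+\norm{D\psi}_4,\\
  \frac d{dt}\norm{D^2\psi}_2&\lesssim1+\norm{D^2\psi}_2+\norm{Du}_2\norm\psi_\infty+\norm u_4(1+\norm{D\psi}_4).
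\end{align*}
Thus $\Xi'\lesssim\Xi\log\Xi$, so $\Xi$ is bounded, and with it $\phi$ and $\psi$. One more differentiation gives
$$
  \frac d{dt}\norm{D^2u}_2\lesssim1+\norm{D^2u}_2+\norm u_4\norm{Du}_4\lesssim1+\norm{D^2u}_2 .
$$
Therefore $u$ is bounded. So is $A$, because $\partial_tA=F(\partial_t,\cdot)$. This proves Theorem \ref{Uniform}.

\subsection{Proof of Theorem \ref{Global}}

Suppose $p\notin\cA$ is a first singularity, and use the coordinates at $p$ from section \ref{Main}. By invariance, $\cU$ is given near $p$ by a condition $x\in\bar\cU$, with $\bar\cU$ open. Let $\bar g$ be the quotient metric in the variables $x$ (see section \ref{Reduction}). Its causal curves lift to causal curves of $g$. So $\bar\cU$ contains the past of each of its points, and it contains the past of the origin except for the origin itself.

For small $t_0<0$, the past of the origin meets $\Sigma_{t_0}$ in a compact convex set around $x'=0$, since after rescaling its boundary converges smoothly to an ellipse as $t_0\to0$. A slight dilate $C$ of this set still lies in $\bar\cU$. Extend the data of the solution smoothly from $C$ to $\Sigma_{t_0}$. With $\mu=\abs{\det g}^{1/2}$, the Gauss law prescribes $D_i(\mu F^{it})$ in terms of the matter fields, and it now fails by a smooth function $c$ vanishing on $C$. Solve the linear ordinary differential equation
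$$
  (2+x^1D_1+x^2D_2)a=-c
$$
along rays from $x'=0$, with $a=0$ on $C$, and add $x^ia$ to $\mu F^{it}$ for $i=1,2$. (Here the indices refer to the coordinates.) The new data satisfy the Gauss law on $\Sigma_{t_0}$ and are unchanged on $C$.

Theorem \ref{Uniform} gives a smooth solution on $\cD(t_0,\rho)$. By uniqueness it agrees with the original one at all points of $\cU$ near $p$. Now return to the original time function, and let $p'$ tend to $p$ from the future along a $t$-line. The compact sets $(J^-(p')\cap\{t\ge0\})\setminus\cU$ decrease to $\{p\}$. For $p'$ close to $p$, the union of $\cU$ and $I^-(p')\cap\{t\ge0\}$ is therefore a development containing $p$. This contradiction shows that first singularities lie on $\cA$.

If $t(q)>0$ and $q\notin\cU$, any point minimizing $t$ on the compact set $(J^-(q)\cap\{t\ge0\})\setminus\cU$ is a first singularity. So $\cU=\{t\ge0\}$ when $\cA$ is empty. Negative times are treated in the same way: reversing the time orientation changes only the signs of $Y$ and of the spinor sources in \eqref{YMHD}, and these signs play no role in our estimates. Finally, every smooth solution can be put in the temporal gauge, which gives uniqueness.

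\section{Preliminaries}\label{Prelim}

\subsection{Causal vectors}

Below, $L$ always denotes a null vector with $L^0=1$. Every causal $k$ can be written as
\begin{equation}\label{Adapted}
  k=k^0\bigl(aL+(1-a)e_0\bigr),\qquad0\le a\le1,
\end{equation}
and we then say that $L$ is \emph{adapted} to $k$.

\begin{lemma}\label{Causal}
For causal vectors $k,\ell,n$,
\begin{equation}\label{Triangle}
  n^0\,k\cdot\ell\le2(\ell^0\,k\cdot n+k^0\,\ell\cdot n).
\end{equation}
If $L$ is adapted to $k$, then
\begin{equation}\label{Reverse}
  \ell^0\,k\cdot L+k^0\,\ell\cdot L\le3\,k\cdot\ell .
\end{equation}
\end{lemma}

\begin{proof}
For $k=(1,v)$ and $\ell=(1,w)$ we have $2k\cdot\ell=\abs{v-w}^2+(1-\abs v^2)+(1-\abs w^2)$, so \eqref{Triangle} follows from the triangle inequality. For \eqref{Reverse}, insert \eqref{Adapted} and use $\ell\cdot L\le2\ell^0$.
\end{proof}

\subsection{Null structure}

Define
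$$
  B_\nu=Y'(D_\nu\phi)+i\gamma^\mu F_{\mu\nu}.
$$
Let $\cF$ stand for any endomorphism of $\mathbb S\otimes V$ of the form
\begin{equation}\label{Ftype}
  \cF=c\bigl(\tfrac12\gamma^\mu\gamma^\nu F_{\mu\nu}+i\gamma^\mu Y'(D_\mu\phi)\bigr)+O(m),
\end{equation}
where $c$ is a bounded scalar.

\begin{lemma}\label{Null}
For every causal $k$ and every spinor $\chi$,
\begin{gather}
  \label{Null1}\abs{F(k,\cdot)}^2\lesssim k^0\,\cE\cdot k,\\
  \label{Null2}\abs{(B_\nu\psi,\chi)}^2\lesssim\abs\chi^2\,\cE\cdot J+\cE^0\,J[\chi]\cdot J,\\
  \label{Null3}\abs{\cF\psi}^2\lesssim\cE\cdot J,\qquad\abs{\cF\psi}_k^2\lesssim\abs\psi^2\,\cE\cdot k .
\end{gather}
\end{lemma}

\begin{proof}
Let $L=e_0+\vartheta$, $\underline L=e_0-\vartheta$ and $\epsilon_L=(\cE\cdot L)^{1/2}\ge m$. The quantity $\Theta(e_0,L)$ controls the squares of all null frame components of $F$ and $D\phi$, except for $D_{\underline L}\phi$ and $F(\underline L,e)$ with $e\perp L,\underline L$. In other words,
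$$
  F_{\mu\nu}=L_\mu f_\nu-L_\nu f_\mu+O(\epsilon_L),\qquad D_\mu\phi=L_\mu\varphi+O(\epsilon_L),
$$
where $f(L)=f(\underline L)=0$ and $\abs f^2+\abs\varphi^2\lesssim\cE^0$. Hence $\abs{F(L,\cdot)}\lesssim\epsilon_L$, and \eqref{Adapted} gives \eqref{Null1}.

The operator $\alpha=\gamma(e_0)\gamma(\vartheta)$ is a self-adjoint involution for the norm $\abs\cdot$, and $\gamma(L)=\gamma(e_0)(1+\alpha)$. So $\abs\chi_L$ is $\sqrt2$ times the distance from $\chi$ to $\ker\gamma(L)$. This kernel is preserved by $\End V$ and by $\gamma^\mu f_\mu$. The form $(\cdot,\cdot)$ vanishes on it, because $\gamma(e_0)$ anticommutes with $\alpha$. Now
\begin{align*}
  B_\nu&=L_\nu\bigl(Y'(\varphi)-i\gamma^\mu f_\mu\bigr)+i\gamma(L)f_\nu+O(\epsilon_L),\\
  \cF&=c\,\gamma(L)\bigl(\gamma^\mu f_\mu+iY'(\varphi)\bigr)+O(\epsilon_L).
\end{align*}
The main part of $B_\nu$ preserves $\ker\gamma(L)$. The main part of $\cF$ annihilates this kernel and has its range in it. Consequently
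\begin{gather*}
  \abs{(B_\nu\psi,\chi)}\lesssim\epsilon_L\abs\psi\abs\chi+(\cE^0)^{1/2}\bigl(\abs\psi_L\abs\chi+\abs\psi\abs\chi_L\bigr),\\
  \abs{\cF\psi}\lesssim\epsilon_L\abs\psi+(\cE^0)^{1/2}\abs\psi_L,\qquad\abs{\cF\psi}_L\lesssim\epsilon_L\abs\psi .
\end{gather*}
Take $L$ adapted to $J$, and apply \eqref{Reverse} with $\ell=\cE$ and $\ell=J[\chi]$. This gives \eqref{Null2} and the first part of \eqref{Null3}. For the second part take $L$ adapted to $k$, and use $\abs{\cF\psi}_k^2=k^0(a\abs{\cF\psi}_L^2+(1-a)\abs{\cF\psi}^2)$.
\end{proof}

\subsection{Reduction to three dimensions}\label{Reduction}

From now on $a,b$ are coordinate indices for the three variables $x$. Let $H_a$ be the lift of $\partial_a$ orthogonal to the $Z_i$, and put $\bar g_{ab}=g(H_a,H_b)$. We identify vectors on the base with their horizontal lifts. Geodesics of the Lorentzian metric $\bar g$ lift horizontally to geodesics of $g$.

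On invariant sections put $\bar D_a=D_{H_a}$. This is the product of a fixed smooth connection on $\mathbb S$ and a unitary connection on $V$. Since $[H_a,H_b]$ is a combination of the $Z_i$, the curvature of the latter is
\begin{equation}\label{Fbar}
  \bar F_{ab}=F(H_a,H_b)+O(m).
\end{equation}
Parallel transport for $\bar D$ is parallel transport in $M$ along horizontal curves, so it commutes with $\chi\mapsto J[\chi]$.

Squaring the Dirac equation gives $D^\mu D_\mu\psi=\cF\psi+Y(\phi)^2\psi$. On invariant sections $D_{Z_i}$ is multiplication by $A(Z_i)$ plus a fixed smooth endomorphism of $\mathbb S$. The vertical part of $D^\mu D_\mu$ is therefore an element of $\End V$ of size $O(m^2)$, plus a term $O(m)$. With $\mu=\abs{\det g}^{1/2}$ we obtain
\begin{equation}\label{Wave}
  \mu^{-1}\bar D_a(\mu\bar g^{ab}\bar D_b\psi)=\cF\psi+\cY\psi,\qquad \cY\in\End V,\quad\abs\cY\lesssim m^2 .
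\end{equation}

By invariance, the covariant derivative of $A(Z_i)$ is $F(\cdot,Z_i)$, so $\abs{dm}\lesssim\abs F+\abs{D\phi}$. On a disc one has $\norm f_{L^q}\lesssim q^{1/2}\norm f_{H^1}$ for $2\le q<\infty$, and $\norm f_{L^4}^2\lesssim\norm f_{L^2}\norm f_{H^1}$. Hence
\begin{equation}\label{Sobolev}
  \norm m_{L^q(\Sigma_t)}^2\lesssim qN(t),\qquad\norm\psi_{L^4(\Sigma_t)}^2\lesssim N(t).
\end{equation}

\subsection{Flux through hyperboloids}

We take $\rho$ so small that $\cD(-\rho,\rho)$ lies in a convex normal neighborhood for $\bar g$. If the geodesic from $x$ to $y$ is future timelike, let $s=s(x,y)$ be its length and $n$ its future unit tangent. The gradient of $s$ is $n$ with respect to $x$, and $-n$ with respect to $y$.

\begin{lemma}\label{Flux}
Let $\ell$ be a current and $S>0$. With $x$ and $y$ ranging over $\cD(t_0,t_1)$,
$$
  \sup_y\int_{S\le s\le2S}(\ell\cdot n)(x)\,dx+\sup_x\int_{S\le s\le2S}(\ell\cdot n)(y)\,dy\lesssim S[\ell]_{t_1}.
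$$
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, bounded and nondecreasing, with $\vartheta=0$ near $0$ and $\vartheta'=1$ on $[1,2]$. Extended by zero, $f=\vartheta(s/S)$ is smooth in $(x,y)$. In either variable, the divergence theorem for $f\ell$ gives $\abs{\int\ell(f)\,\mu}\lesssim[\ell]_{t_1}$. But $\ell(f)=\mp S^{-1}\vartheta'(s/S)\,\ell\cdot n$ has a fixed sign.
\end{proof}

\section{Proof of the growth estimate}\label{GrowthProof}

Here we assume Theorem \ref{Bilinear} and prove Theorem \ref{Growth}. From \eqref{YMHD} and the Bianchi identity,
$$
  D^\mu\Theta_{\mu\nu}=(B_\nu\psi,\psi),\qquad
  (i\gamma^\mu D_\mu-Y(\phi))(D_\nu\psi)=B_\nu\psi+O(\abs{D\psi}+\abs\psi).
$$
Also $\dv J[\chi]=-2\re(\gamma^\mu D_\mu\chi,\chi)$. Thus \eqref{Null2}, with $\chi=\psi$ and $\chi=D_\nu\psi$, gives
\begin{align*}
  \abs{\dv\cE}&\lesssim\cE^0+(J^0\,\cE\cdot J)^{1/2}+(\cE^0\,J\cdot J)^{1/2},\\
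  \abs{\dv\cH}&\lesssim\cH^0+(\cH^0\,\cE\cdot J)^{1/2}+(\cE^0\,\cH\cdot J)^{1/2}.
\end{align*}
Let $T=\delta/\lambda$ and $\Delta=\cD(t_1-T,t_1)$. The integrals of $J^0$, $\cE^0$, $\cH^0$ over $\Delta$ are $O(T)$, $O(TN)$, $O(TN^2)$ respectively. If $N$ is large, Theorem \ref{Bilinear} applies and says that
$$
  \int_\Delta k\cdot J\lesssim[k]_{t_1}\frac{N\theta^2}T,\qquad\theta^2=\delta^2+\frac1\lambda ,
$$
with a constant independent of $\delta$. We use this for $k=J,\cE,\cH$. Since $T\le\theta$, the Cauchy-Schwarz inequality yields
$$
  \int_\Delta\abs{\dv\cE}\lesssim\theta N,\qquad\int_\Delta\abs{\dv\cH}\lesssim\theta N^2 .
$$
Hence $N(t_1)-N(t_1-T)\lesssim(\theta+\theta^{1/2})N$. This is at most $N/2$ if we choose first $\delta$ small and then $N_1$ large.

\section{Proof of the bilinear estimate, Part I}\label{PartI}

Let $N$, $\lambda$, $T$ be as in Theorem \ref{Bilinear}, and fix an interior point $y$ of $\cD(t_1-T,t_1)$. In this section we derive a representation formula for $\psi(y)$. All bounds are uniform in $y$.

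\subsection{Geometry of the cone}

Let $\xi=(\xi^0,\xi')$ be normal coordinates for $\bar g$ at $y$, with $\partial_{\xi^0}=e_0$ at $y$. The indices $a,b$ and the density $\mu$ now refer to these coordinates, and $\eta$ is the Minkowski metric. On the past cone $\Gamma=\{-\xi^0>\abs{\xi'}\}$ put
$$
  r=-\xi^0,\qquad s=(r^2-\abs{\xi'}^2)^{1/2},\qquad\omega=s/r,\qquad X=\xi^a\partial_a=-sn .
$$
The Gauss lemma states that $\bar g(X,\cdot)=\eta(X,\cdot)$. If $T_0$ is small, the part $r\le2T$ of the closed cone lies in the interior of $\cD(t_0,t_1)$. We cut it into the shells
$$
  \Gamma_S=\{\xi\in\Gamma:S\le s\le2S,\ r\le2T\}.
$$
The measure $d\xi$ is $s\,ds\,dr$ times the angular measure, so for $q>1$,
\begin{equation}\label{Volume}
  \int_{\Gamma_S}\omega\lesssim S^3\log(2+1/S),\qquad
  \int_{\Gamma_S}\omega^q\lesssim\frac{S^3}{q-1},\qquad
  \int_{\Gamma_S\cap\{r\ge T/2\}}\omega\lesssim S^3 .
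\end{equation}

We identify vectors and spinors at $\xi$ with those at $y$ by radial parallel transport. This preserves the products $k\cdot\ell$ and the seminorms $\abs\chi_k$, and it changes $k^0$ and $\abs\chi$ by bounded factors. At $y$ the unit vector $n$ has $n^0=1/\omega$. Hence
\begin{equation}\label{nBounds}
  n^0\sim1/\omega,\qquad\omega\,\ell^0\lesssim\ell\cdot n\quad\text{for all causal $\ell$}.
\end{equation}

Tensors on $\Gamma$ will also be measured in the rest frame of $n$ and in units of $s$. Precisely, $\abs\cdot_*$ is the norm of the Riemannian metric $s^{-2}(\eta+2\,ds\otimes ds)$. This metric is invariant under the group generated by dilations and proper orthochronous Lorentz transformations, which acts transitively on $\Gamma$. If $\xi'=\abs{\xi'}\vartheta$ with $\vartheta$ a unit vector, an orthonormal frame is
$$
  X=(-r,\abs{\xi'}\vartheta),\qquad X'=(-\abs{\xi'},r\vartheta),\qquad X''=(0,s\vartheta^\perp).
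$$
Note that $\abs{X'-X}+\abs{X''}\lesssim s$. Thus, for a covector $\alpha$ with $\alpha(X)=0$, for the two-form $\bar F$, and for any vector $v$,
\begin{equation}\label{Rest}
  \abs\alpha_*\lesssim s\abs\alpha,\qquad
  \abs{\bar F}_*\lesssim s\abs{\bar F(X,\cdot)}+s^2\abs{\bar F},\qquad
  \abs v_*\lesssim rs^{-2}\abs v .
\end{equation}
Since $\bar g-\eta$ is $O(r^2)$ and annihilates $X$, the matrix of $\bar g$ in this frame is $s^2(\eta+O(r^2))$. Therefore
\begin{equation}\label{RestMetric}
  \abs{\bar g^{-1}}_*\lesssim s^{-2},\qquad\abs{ds}_*=s .
\end{equation}

\subsection{The radial gauge}

In the trivialization by radial parallel transport we write
$$
  \bar D_a=\nabla_a+\Omega_a,\qquad\nabla_a=\partial_a+A_a,
$$
where $\Omega_a$ acts on $\mathbb S$, $A_a$ acts on $V$, and $\Omega(X)=A(X)=0$. The background part obeys $\abs\Omega\lesssim r$ and $\abs{\partial\Omega}\lesssim1$.

Put $\epsilon=(\cE\cdot n)^{1/2}$. By Lemma \ref{Flux},
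\begin{equation}\label{EpsFlux}
  \norm\epsilon_{L^2(\Gamma_S)}^2\lesssim SN\qquad(S>0).
\end{equation}
From \eqref{Null1} with $k=sn$, together with \eqref{Fbar}, \eqref{nBounds} and $m^2n^0\le\epsilon^2$, we get
$$
  \abs{\bar F(X,\cdot)}^2\lesssim rs\,\epsilon^2,\qquad\omega\abs{\bar F}^2\lesssim\epsilon^2 .
$$
In the radial gauge $A_b(\xi)=\int_0^1\bar F(X,\partial_b)(\tau\xi)\,d\tau$. As $\tau\Gamma_S\subset\Gamma_{\tau S}$, Minkowski's inequality gives
\begin{equation}\label{Hardy}
  \norm{(rs)^{-1/2}A}_{L^2(\Gamma_S)}\lesssim\int_0^1\tau\cdot\tau^{-3/2}(\tau SN)^{1/2}\,d\tau=(SN)^{1/2}.
\end{equation}
In view of \eqref{Rest}, we conclude that
\begin{equation}\label{GaugeBound}
  \int_{\Gamma_S}\omega\bigl(\abs A_*^2+\abs{\bar F}_*^2\bigr)\lesssim S^5N .
\end{equation}

\subsection{Smoothing the transport}

For a function $U$ with values in $\End V$, put $\nabla_aU=\partial_aU-UA_a$, so that $\partial_a(Uv)=(\nabla_aU)v+U\nabla_av$. Radial transport corresponds to the identity $U=I$, whose second covariant derivatives involve $\partial A$ and are not controlled. The next lemma, proved in section \ref{LemmaProof}, provides a replacement.

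\begin{lemma}\label{Elliptic}
Let $B'\Subset B\subset\R^3$ be fixed balls, and let $A$ be a smooth unitary connection on $\overline B\times V$ with curvature $\bar F$. There is a smooth $U\colon B\to\End V$ with $\abs U\lesssim1$ and
$$
  \norm{U-I}_{L^2(B)}+\norm{\nabla U}_{L^2(B)}+\norm{\nabla\nabla U}_{L^2(B')}\lesssim\norm A_{L^2(B)}+\norm{\bar F}_{L^2(B)}.
$$
The constants do not depend on $A$.
\end{lemma}

Set
$$
  s_0=N^{-2},\qquad s_1=(N\lambda)^{-1/2},\qquad\Gamma'=\{\xi\in\Gamma:s_0/2\le s\le s_1,\ r\le T\}.
$$
Let $B''\subset B'\subset B$ be the Euclidean balls of radii $1/30$, $1/20$, $1/10$ about $(-1,0,0)$. Take a maximal $c$-separated subset of $\Gamma$ for the invariant metric, with $c$ small, and elements $\Lambda_i$ of the group mapping $(-1,0,0)$ to its points. Then the sets $\Lambda_iB''$ cover $\Gamma$, and the sets $\Lambda_iB$ have bounded overlap. On each $\Lambda_iB$, both $r$ and $s$ vary by a factor less than $2$. Transporting one bump function and normalizing, we get a partition of unity $\vartheta_i$, supported in $\Lambda_iB'$, with $\abs{\partial\vartheta_i}_*+\abs{\partial\partial\vartheta_i}_*\lesssim1$.

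For each $\Lambda_iB$ meeting $\Gamma'$, pull the connection back to $B$ by the linear map $\Lambda_i$, apply Lemma \ref{Elliptic}, and push the result forward to a function $U_i$. Define
$$
  U=\sum_i\vartheta_iU_i,\qquad\sigma=\abs{U-I}+\abs{\nabla U}_*+\abs{\nabla\nabla U}_*\qquad\text{on $\Gamma'$}.
$$
Since $\sum\vartheta_i=1$, we may replace $U_i$ by $U_i-I$ in the terms where all derivatives fall on $\vartheta_i$. So Lemma \ref{Elliptic}, the invariance of $\abs\cdot_*$ and \eqref{GaugeBound} give
\begin{equation}\label{UBound}
  \abs U\lesssim1,\qquad\int_{\Gamma_S\cap\Gamma'}\omega\sigma^2\lesssim S^5N .
\end{equation}

\subsection{The representation formula}

Fix a smooth function $\zeta$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let
$$
  v=\zeta(r/T)\,\kappa\psi,\qquad\kappa=(\mu/\mu(0))^{1/2},\qquad
  \cL v=\nabla_a\bigl(\bar g^{ab}\nabla_bv+2\Omega^av\bigr),
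$$
with indices raised by $\bar g$. Then $\cL v=\bar D_a(\bar g^{ab}\bar D_bv)+O(\abs v)$. The factor $\kappa$ removes the density from \eqref{Wave}, up to a term $O(\abs\psi)$. Hence
\begin{equation}\label{vEq}
  \cL v=\cF\psi+\cY\psi+R,
\end{equation}
where the new $\cF$ and $\cY$ are of the same types as in \eqref{Ftype} and \eqref{Wave}, and vanish for $r\ge T$. The term $R$ collects the derivatives of the cutoff. It is supported in $T/2\le r\le T$, and is a combination of the $T^{-1}D_\nu\psi$ and $T^{-2}\psi$ with bounded scalar coefficients.

Let $K=1/(2\pi s)$ on $\Gamma$ and $K=0$ elsewhere, so that $\square_\eta K=-\delta_0$. Put
$$
  K_0=\zeta(s/s_0)K,\qquad K_1=\bigl(\zeta(s/s_1)-\zeta(s/s_0)\bigr)K .
$$
Then $\square_\eta K_0=-\delta_0+w_0$ and $\square_\eta K_1=w_1-w_0$, where $w_j$ is smooth, supported in $s_j/2\le s\le s_j$, and $O(s^{-3})$.

We test $\cL v$ first against $K_0$. We have
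$$
  \cL v=\square_\eta v+\partial_ah^a+A^a(\nabla_av+2\Omega_av),\qquad
  h^a=(\bar g^{ab}-\eta^{ab})\partial_bv+A^av+2\Omega^av .
$$
By the Gauss lemma and the gauge conditions, $h^a\partial_as=0$. So $\int f(s)\,\partial_ah^a\,d\xi=0$ for every smooth $f$ vanishing near $s=0$, and by approximation in $L^1_{\mathrm{loc}}$ the same holds with $K_0$ in place of $f(s)$. Thus
$$
  \int K_0\,\cL v=-v(0)+\int w_0v+\int K_0A^a(\nabla_av+2\Omega_av).
$$
Next we test against $K_1U$ and integrate by parts. Since $\partial_a(\bar g^{ab}\partial_bK_1)=\square_\eta K_1$ and $\Omega^a\partial_aK_1=0$,
$$
  \int K_1U\,\cL v=\int\bigl((w_1-w_0)U+P\bigr)v,
$$
where
$$
  P=2\bar g^{ab}\partial_aK_1\nabla_bU+K_1\nabla_a(\bar g^{ab}\nabla_bU)-2K_1(\nabla_aU)\Omega^a .
$$
Adding the two identities and using \eqref{vEq}, we arrive at
\begin{equation}\label{Representation}
  \psi(y)=I_1+I_2+I_3-I_4-I_5-I_6,
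\end{equation}
with
\begin{align*}
  I_1&=\int w_1Uv,& I_4&=\int(K_0+K_1U)\cF\psi,\\
  I_2&=\int\bigl(w_0(I-U)+P\bigr)v,& I_5&=\int(K_0+K_1U)\cY\psi,\\
  I_3&=\int K_0A^a(\nabla_av+2\Omega_av),& I_6&=\int(K_0+K_1U)R .
\end{align*}
Note that $K_0+K_1U$ takes values in $\End V$, is $O(1/s)$, and vanishes for $s\ge s_1$.

\section{Proof of the bilinear estimate, Part II}\label{PartII}

Let $k$ be a current. The left side of \eqref{BilinearEst} is the integral of $\abs{\psi(y)}_{k(y)}^2$, so we estimate the six terms of \eqref{Representation} in this seminorm. Below, $k$ is always evaluated at $y$, and the other fields at the point of integration. For a current $\ell$ put
$$
  Q_\ell^2=\ell^0\,k\cdot n+k^0\,\ell\cdot n .
$$
Integrate this over $\Gamma_S$ and over $y\in\cD(t_1-T,t_1)$. In the first term we apply Lemma \ref{Flux} in the variable $y$, and in the second in the variable $x$. The remaining variable ranges over a time interval of length $O(T)$, so the integral is $O(ST[k]_{t_1}[\ell]_{t_1})$. Setting
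$$
  Q=Q_J+N^{-1/2}Q_\cE+N^{-1}Q_\cH,\qquad q_S(y)=S^{-1/2}\norm Q_{L^2(\Gamma_S)},
$$
we therefore have, uniformly in $S$,
\begin{equation}\label{qBound}
  \norm{q_S}_{L^2(\cD(t_1-T,t_1))}^2\lesssim T[k]_{t_1}.
\end{equation}

We record four pointwise bounds:
\begin{align}
  \label{P1}\abs\psi_k+\omega(k^0)^{1/2}\abs\psi&\lesssim\omega^{1/2}Q,\\
  \label{P2}\abs{D_\nu\psi}_k+(k^0)^{1/2}\abs\psi&\lesssim N\omega^{1/2}Q,\\
  \label{P3}\abs{\cF\psi}_k&\lesssim N^{1/2}\abs\psi\,\omega^{1/2}Q,\\
  \label{P4}\abs{\cF\psi}_k&\lesssim\epsilon\,Q .
\end{align}
Indeed, \eqref{Triangle} and \eqref{nBounds} give $k\cdot\ell\lesssim\omega Q_\ell^2$ and $\omega k^0\ell^0\lesssim Q_\ell^2$. The choices $\ell=J$ and $\ell=\cH$ yield \eqref{P1} and \eqref{P2}. The choice $\ell=\cE$ and the second part of \eqref{Null3} yield \eqref{P3}. For \eqref{P4} we use the first part of \eqref{Null3}:
$$
  \abs{\cF\psi}_k^2\lesssim k^0\,\cE\cdot J\lesssim\omega k^0\bigl(J^0\,\cE\cdot n+\cE^0\,J\cdot n\bigr)
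  \lesssim\epsilon^2\bigl(\omega k^0J^0+k^0J\cdot n\bigr)\lesssim\epsilon^2Q_J^2 .
$$

For each $j$ we shall find a function $f\ge0$, and numbers $c_S$ independent of $y$, such that
$$
  \abs{I_j}_k\lesssim\int fQ,\qquad S^{1/2}\norm f_{L^2(\Gamma_S)}\lesssim c_S .
$$
Then $\abs{I_j}_k\lesssim\sum_Sc_Sq_S(y)$, where $S$ runs over the powers of $2$. By \eqref{qBound}, Theorem \ref{Bilinear} follows if in each case
\begin{equation}\label{Goal}
  \sum_Sc_S\lesssim N^{1/2}\Bigl(\lambda+\frac1{T\lambda^{1/2}}\Bigr).
\end{equation}
We use \eqref{Colour} throughout to remove factors in $\End V$.

\subsection{Estimate for $I_1$}

By \eqref{P1} we can take $f=s^{-3}\omega^{1/2}$ on $s_1/2\le s\le s_1$. Only $S\sim s_1$ contributes, and \eqref{Volume} allows $c_S=\lambda^{1/2}/s_1=N^{1/2}\lambda$.

\subsection{Estimate for $I_2$}

The integrand is supported in $\Gamma'$. The vector $\partial_a\bar g^{ab}$ is bounded, so by \eqref{Rest} and \eqref{RestMetric},
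$$
  \abs{w_0(I-U)}+\abs{\bar g^{ab}\partial_aK_1\nabla_bU}+\abs{K_1\nabla_a(\bar g^{ab}\nabla_bU)}\lesssim s^{-3}\sigma .
$$
These three terms belong to $\End V$. The last term of $P$ acts on $\mathbb S$ as well, but it is smaller. Since $\abs\Omega_*\lesssim sr$ and $r\le1$,
$$
  \abs{K_1(\nabla_aU)\Omega^a}\lesssim s^{-2}r\sigma\le s^{-3}\omega\sigma .
$$
The two parts of \eqref{P1} therefore give $f=s^{-3}\omega^{1/2}\sigma$ on $\Gamma'$. By \eqref{UBound} we can take $c_S=N^{1/2}$, and only $O(\lambda)$ shells meet $\Gamma'$.

\subsection{Estimate for $I_3$}

Since $\nabla_av+2\Omega_av=\bar D_av+\Omega_av$, \eqref{P2} gives
$$
  f=T^{-1}Ns^{-1}\omega^{1/2}\abs A=T^{-1}N(rs)^{-1/2}\abs A\qquad\text{on $s\le s_0$}.
$$
By \eqref{Hardy} and $T\ge1/N$ we can take $c_S=N^{5/2}S$ for $S\le s_0$. The sum is $O(N^{1/2})$.

\subsection{Estimate for $I_4$}

On the $O(\lambda)$ shells with $s_0\le S\le s_1$ we use \eqref{P4}. Then $f=\epsilon/s$, and $c_S=N^{1/2}$ by \eqref{EpsFlux}. For $S<s_0$ we use \eqref{P3}, so that $f=N^{1/2}s^{-1}\omega^{1/2}\abs\psi$. By H\"older's inequality, \eqref{Sobolev} and \eqref{Volume} with $q=2$,
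$$
  \norm{\omega^{1/2}\psi}_{L^2(\Gamma_S)}\lesssim N^{1/2}S^{3/4}.
$$
Thus $c_S=NS^{1/4}$, and the sum over $S<s_0$ is $O(N^{1/2})$.

\subsection{Estimate for $I_5$}

As $\cY\in\End V$, \eqref{P1} gives $f=s^{-1}\omega^{1/2}m^2$ on $s\le s_1$. We may assume $\lambda\ge3$. Apply H\"older's inequality with exponents $\lambda$ and $\lambda/(\lambda-1)$, followed by \eqref{Sobolev} and \eqref{Volume}:
$$
  \int_{\Gamma_S}\omega m^4\lesssim(\lambda N)^2(\lambda S^3)^{1-1/\lambda}.
$$
So $c_S=\lambda^{3/2}NS^{1-3/(2\lambda)}$ for $S\le s_1$. Since $s_1^{-1/\lambda}\le e$, the sum is $O(\lambda^{3/2}Ns_1)=O(N^{1/2}\lambda)$.

\subsection{Estimate for $I_6$}

By \eqref{P1}, \eqref{P2} and $T\ge1/N$, we have $\abs R_k\lesssim T^{-1}N\omega^{1/2}Q$. Hence $f=T^{-1}Ns^{-1}\omega^{1/2}$ on the set where $r\ge T/2$ and $s\le s_1$. The last bound in \eqref{Volume} gives $c_S=NS/T$, and the sum over $S\le s_1$ is $O(N^{1/2}\lambda^{-1/2}/T)$.

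We have verified \eqref{Goal} for all six terms, and Theorem \ref{Bilinear} is proved.

\section{Proof of Lemma \ref{Elliptic}}\label{LemmaProof}

We use the Euclidean metric on $B$ and the Hilbert-Schmidt norm on $\End V$, for which $\nabla$ is unitary. Here $\norm\cdot$ is the norm of $L^2(B)$. Let $U$ minimize $\norm{\nabla U}$ subject to $U=I$ on $\partial B$. Then $U$ is smooth and $\sum_a\nabla_a\nabla_aU=0$. The function $\abs U^2$ is subharmonic, so $\abs U\le\abs I$. By minimality, and by the inequalities of Kato and Poincar\'e,
$$
  \norm{\nabla U}\le\norm{\nabla I}=\norm A,\qquad\norm{U-I}\lesssim\norm{\nabla(U-I)}\le2\norm A .
$$

Choose $\vartheta\in C_c^\infty(B)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B'$, and put
$$
  \alpha_1^2=\int\vartheta^4\abs{\nabla U}^4,\qquad\alpha_2^2=\int\vartheta^4\abs{\nabla\nabla U}^2 .
$$
Repeated indices are summed. Integrating by parts and using that $U$ is bounded,
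$$
  \alpha_1^2=-\re\int\bigl\langle U,\nabla_a(\vartheta^4\abs{\nabla U}^2\nabla_aU)\bigr\rangle\lesssim\alpha_1\bigl(\alpha_2+\norm{\nabla U}\bigr),
$$
so $\alpha_1\lesssim\alpha_2+\norm A$. Next, $[\nabla_a,\nabla_b]U=O(\abs{\bar F})$, and hence
\begin{align*}
  \alpha_2^2&=\re\int\vartheta^4\langle\nabla_b\nabla_aU,\nabla_a\nabla_bU\rangle+O(\norm{\bar F}\alpha_2)\\
  &=-\re\int\vartheta^4\langle\nabla_aU,\nabla_b\nabla_a\nabla_bU\rangle+O\bigl((\norm{\bar F}+\norm{\nabla U})\alpha_2\bigr).
\end{align*}
By the equation for $U$, we have $\nabla_b\nabla_a\nabla_bU=[\nabla_b,\nabla_a]\nabla_bU=O(\abs{\bar F}\abs{\nabla U})$. The last integral is therefore $O(\norm{\bar F}\alpha_1)$. Altogether,
$$
  \alpha_2^2\lesssim(\norm{\bar F}+\norm A)\alpha_2+\norm{\bar F}\norm A ,
$$
which gives $\alpha_2\lesssim\norm A+\norm{\bar F}$ and proves the lemma.

\end{document}
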